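\documentclass[12pt]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bier}{\mathrm{Bier}}
\newcommand{\cc}{\mathbf c}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Bier spheres of multicomplexes via mixed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Murai extended Bier's construction of simplicial spheres to multicomplexes, and proved that the resulting spheres are shellable and edge decomposable. We give a short elementary proof of this theorem in full generality. Whether a set is a face depends only on the least and the greatest point of its complement, and both properties follow from this by induction on the size of the ground set. The proof needs no explicit order on the facets, no commutative algebra and no Alexander duality.
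\end{abstract}

\maketitle

\section*{Introduction}

Bier showed in 1992 that the deleted join of a proper subcomplex of a simplex with its Alexander dual is a sphere (see \cite[Section 5.6]{Ma}). Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler \cite{BPSZ} proved that these spheres are shellable. Murai \cite{Mu} then constructed a larger family of spheres from multicomplexes, and proved that all of them are shellable and edge decomposable. The aim of this paper is to simplify the proof of Murai's theorem.

The spheres are defined as follows. Let $\cc=(c_1,\dots,c_n)\in\ZZ_{\geq0}^n$ and $|\cc|=c_1+\dots+c_n$. A \emph{proper $\cc$-multicomplex} is a non-empty set $M$ of monomials dividing $x^\cc=x_1^{c_1}\cdots x_n^{c_n}$ which is closed under taking divisors and does not contain $x^\cc$. Put
$$X_i=\{x_i^{(0)},\dots,x_i^{(c_i)}\},\qquad X=X_1\cup\dots\cup X_n,$$
and let $\B_\cc(M)$ be the simplicial complex with facets
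$$X\setminus\{x_1^{(a_1)},\dots,x_n^{(a_n)}\},\qquad x_1^{a_1}\cdots x_n^{a_n}\in M.$$
The \emph{Bier sphere} $\bier_\cc(M)$, also called a \emph{Murai sphere}, is the boundary of $\B_\cc(M)$. That is, it is generated by the codimension one faces which lie in exactly one facet. Bier's spheres are the case $\cc=(1,\dots,1)$.

We prove the following statements, which are Lemma 1.4 and Theorems 1.14, 2.1 and 4.6 of \cite{Mu}, for every proper $\cc$-multicomplex $M$.
\begin{itemize}
\item $\bier_\cc(M)$ is a $(|\cc|-2)$-sphere with $g_i=f_i(M)-f_{|\cc|-i}(M)$, where $f_i(M)$ counts the monomials of degree $i$ in $M$ (Theorem \ref{sphere}).
\item It is shellable (Theorem \ref{shellable}).
\item It is edge decomposable (Theorem \ref{edge}).
\end{itemize}
The last two are the main results. We know of no proof of them other than the original one, and the recent papers \cite{LV1,LV2} quote them from \cite{Mu}.

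Murai proves shellability by writing down a signed lexicographic order on the facets and a candidate for the minimal new face of each facet. He verifies one inclusion in six cases, and the other by comparing facets coordinate by coordinate. The proof for $\cc=(1,\dots,1)$ in \cite{BPSZ} also starts from an explicit restriction map, and then shows that a precedence relation has no cycles. We instead cut the sphere into three blocks. The first and the last come from smaller Bier spheres, and the middle one can be added in any decreasing order.

For edge decomposability we contract the same edge as Murai, and arrive at the same multicomplex. These choices are his, and what we simplify is the verification. In \cite{Mu} the Link condition is deduced from the Stanley--Reisner ideal, which is computed by polarization and Alexander duality. The contraction is identified by a five-case analysis of facets together with a topological theorem of Nevo \cite{Ne}. Two further lemmas treat joins and missing vertices. Here the Link condition is the remark that adding a top element does not change a minimum, and adding a bottom element does not change a maximum. The contraction is computed directly, in a way that makes Nevo's theorem and the two further lemmas unnecessary.

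Both proofs rest on a description of all faces, rather than of the facets (Proposition \ref{faces}). It adapts to multicomplexes the description in \cite{BPSZ} of the faces of a classical Bier sphere as intervals that cut across an ideal. The only result we use without proof is the Danaraj--Klee criterion. It serves to identify the topological type, and plays no role in Sections 2 and 3.

\section{Faces of a Bier sphere}

We begin with notation. We write $A+x$ for $A\cup\{x\}$ and $\#A$ for the cardinality of $A$. For $E\subset D$, the family $[E,D]=\{A:E\subset A\subset D\}$ is called an \emph{interval}. A simplicial complex on a finite set $X$ need not have every element of $X$ as a vertex. The complex generated by $F_1,\dots,F_s$ is denoted by $\langle F_1,\dots,F_s\rangle$. A pure complex is \emph{shellable} if its facets can be listed as $F_1,\dots,F_s$ so that, for each $k\geq2$, the complex $\langle F_1,\dots,F_{k-1}\rangle\cap\langle F_k\rangle$ is generated by codimension one faces of $F_k$.

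We use the familiar description of shellings by interval partitions, stated for the complements of faces.

\begin{definition}
An \emph{$r$-layering} of a family $\UU$ of sets is a partition of $\UU$ into a list of intervals $[E_1,D_1],\dots,[E_s,D_s]$, with $\#E_k=r$ for all $k$, such that enlarging a set within $\UU$ never moves it to a later interval. The empty family has the empty layering.
\end{definition}

\begin{lemma}\label{layer}
Let $\Delta$ be a simplicial complex on $X$. If $\{X\setminus F:F\in\Delta\}$ has an $r$-layering, then $\Delta$ is pure and shellable.
\end{lemma}

\begin{proof}
Put $F_k=X\setminus E_k$. The complements of the sets in the first $k$ intervals form the complex $\langle F_1,\dots,F_k\rangle$. So a subset of $F_k$ lies outside $\langle F_1,\dots,F_{k-1}\rangle$ exactly when it contains $X\setminus D_k$. Hence $\langle F_1,\dots,F_{k-1}\rangle\cap\langle F_k\rangle$ is generated by the sets $F_k\setminus\{x\}$ with $x\in X\setminus D_k$.
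\end{proof}

From now on, $X$ is a disjoint union of $n\geq1$ non-empty finite chains $X_1,\dots,X_n$. A \emph{point} is a subset of $X$ with exactly one element in each chain. We identify points with elements of $X_1\times\dots\times X_n$ and order them componentwise. If $A\subset X$ meets every chain, then among the points contained in $A$ there is a least one, $\min A$, and a greatest one, $\max A$. For a point $a=(a_1,\dots,a_n)$, put
$$a^{\uparrow}=\bigcup_{i=1}^n\{x\in X_i:x\geq a_i\},\qquad a^{\downarrow}=\bigcup_{i=1}^n\{x\in X_i:x\leq a_i\}.$$
Then
\begin{equation}\label{fibres}
\{A:\min A=a\}=[a,a^\uparrow],\qquad \{A:\max A=a\}=[a,a^\downarrow].
\end{equation}
An \emph{ideal} is a downward closed set of points.

\begin{definition}
Let $M$ be an ideal. A set $A\subset X$ is \emph{mixed} if it contains a point in $M$ and a point not in $M$. Equivalently,
\begin{equation}\label{mixed}
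A\text{ meets every chain},\qquad \min A\in M,\qquad \max A\notin M.
\end{equation}
We put
$$\Sigma(X,M)=\{X\setminus A: A\subset X\text{ is mixed}\}.$$
\end{definition}

Supersets of mixed sets are mixed, so $\Sigma(X,M)$ is closed under taking subsets. If $Y\subset X$ meets every chain, then $Y$ is again a union of $n$ chains, and the points of $M$ contained in $Y$ form an ideal $M|_Y$. The mixed sets of $(Y,M|_Y)$ are just the mixed sets of $(X,M)$ contained in $Y$.

Label the chains as $x_i^{(0)}<\dots<x_i^{(c_i)}$, and identify the monomial $x_1^{j_1}\cdots x_n^{j_n}$ with the point $\{x_1^{(j_1)},\dots,x_n^{(j_n)}\}$. Then the proper $\cc$-multicomplexes are exactly the ideals for which $X$ is mixed, that is, for which $\emptyset\in\Sigma(X,M)$.

\begin{proposition}\label{faces}
If $M$ is a proper $\cc$-multicomplex, then $\bier_\cc(M)=\Sigma(X,M)$.
\end{proposition}

\begin{proof}
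The facets of $\B_\cc(M)$ are the complements of the points of $M$. A set $E$ of cardinality $n+1$ contains either no point or exactly two. So $X\setminus E$ lies in at most two facets, and it lies in exactly one if and only if $E$ is mixed. It remains to find such an $E$ inside a given mixed set $A$. Walk from $\min A$ to $\max A$, changing one coordinate at a time to its final value. Some step leaves $M$, and we take for $E$ the union of its two ends.
\end{proof}

For a complex $\Delta$ of dimension $d-1$, the \emph{$h$-polynomial} is
$$h_\Delta(t)=\sum_{F\in\Delta}t^{\#F}(1-t)^{d-\#F}.$$
For $0\leq i\leq d/2$, the coefficient of $t^i$ in $(1-t)h_\Delta(t)$ is denoted by $g_i(\Delta)$.

The Danaraj--Klee criterion (\cite{DK}; see also \cite[Theorem 11.4]{Bj}) says that a pure shellable complex is a PL ball if every codimension one face lies in at most two facets and some codimension one face lies in only one.

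\begin{theorem}\label{sphere}
Let $M$ be a proper $\cc$-multicomplex.
\begin{itemize}
\item[(i)] $\B_\cc(M)$ is a shellable $(|\cc|-1)$-ball, and so $\bier_\cc(M)$ is a $(|\cc|-2)$-sphere.
\item[(ii)] $g_i(\bier_\cc(M))=f_i(M)-f_{|\cc|-i}(M)$ for $0\leq i\leq(|\cc|-1)/2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The complements of the faces of $\B_\cc(M)$ are the sets $A$ with $\min A\in M$. The intervals $[a,a^\uparrow]$ with $a\in M$, listed by increasing degree of $a$, form an $n$-layering of this family. So $\B_\cc(M)$ is shellable. The other hypotheses of the criterion were checked in the proof of Proposition \ref{faces}.

(ii) Give a set $A$ the weight $t^{\#(X\setminus A)}(1-t)^{\#A-n}$. For a point $a$, an interval $[a,D]$ has total weight $t^{\#(X\setminus D)}$ by the binomial theorem. The mixed sets are obtained from those with $\min A\in M$ by removing those with $\max A\in M$. Summing their weights with \eqref{fibres}, we get
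\[(1-t)\,h_{\bier_\cc(M)}(t)=\sum_{a\in M}\big(t^{\deg a}-t^{|\cc|-\deg a}\big).\qedhere\]
\end{proof}

The shelling of the ball in (i) is the one in \cite[Lemma 1.4]{Mu}, where it is credited to Soleyman Jahan \cite{So}.

\begin{remark}
Negating \eqref{mixed} shows that $F$ is a non-face of $\bier_\cc(M)$ if and only if it contains some $X_i$, or some $X\setminus a^\uparrow$ with $a\notin M$, or some $X\setminus a^\downarrow$ with $a\in M$. These three families generate the three summands in Murai's formula for the Stanley--Reisner ideal in terms of polarization and Alexander duality \cite[Theorem 3.6]{Mu}. So that formula follows as well, although we will not need it.
\end{remark}

\section{Shellability}

In this section we layer the mixed sets by splitting one chain into its bottom element and the rest.

\begin{theorem}\label{shellable}
The Bier sphere of every proper $\cc$-multicomplex is shellable.
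\end{theorem}

\begin{proof}
By Lemma \ref{layer} and Proposition \ref{faces}, it suffices to show that, for every ideal $M$, the mixed sets of $(X,M)$ have an $(n+1)$-layering. We use induction on $\#X$. If every chain is a singleton, there are no mixed sets. Otherwise we may assume $\#X_1\geq2$. Let $v$ be the bottom element of $X_1$, and let $Y=\{v\}\cup X_2\cup\dots\cup X_n$. Divide the mixed sets into three blocks:
\begin{align*}
\UU_1&=\{A: A\cap Y\text{ is mixed}\},\\
\UU_2&=\{A: A\text{ is mixed},\ v\in A,\ A\cap Y\text{ is not mixed}\},\\
\UU_3&=\{A: A\text{ is mixed},\ v\notin A\}.
\end{align*}
Every set in $\UU_1$ contains $v$, and enlarging a set never moves it to a later block. So it is enough to find an $(n+1)$-layering of each block and concatenate the three lists.

By induction, the mixed subsets of $Y$ have an $(n+1)$-layering by intervals $[E_k,D_k]$. The intervals $[E_k,D_k\cup X_1]$ then layer $\UU_1$. The block $\UU_3$ consists of the mixed subsets of $X\setminus\{v\}$, so it is also layered by induction.

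For $\UU_2$, let $A$ contain $v$ and meet every chain, and put $b=\max A$. Then $\min(A\cap Y)=\min A$ and $\max(A\cap Y)=(v,b_2,\dots,b_n)$. By \eqref{mixed}, $A\in\UU_2$ if and only if
\begin{equation}\label{middle}
b\notin M\quad\text{and}\quad(v,b_2,\dots,b_n)\in M.
\end{equation}
Hence $\UU_2$ is the disjoint union of the intervals $[b+v,b^\downarrow]$ over the points $b$ satisfying \eqref{middle}. For these points $b_1\neq v$, so $\#(b+v)=n+1$. Enlarging a set can only raise its greatest point, so listing the intervals by decreasing degree of $b$ gives a layering of $\UU_2$.
\end{proof}

The third block is the star of $v$. Shelling the deletion of a vertex first and its star afterwards is the standard device from the theory of vertex decompositions \cite{PB}.

\begin{example}
Let $\cc=(2,2)$ and $M=\{1,x,y\}$, and write the two chains as $x_0<x_1<x_2$ and $y_0<y_1<y_2$. With $v=x_0$, the points satisfying \eqref{middle} correspond to the monomials $x^2y$, $x^2$ and $xy$. The proof produces the shelling
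$$\underbrace{x_1x_2y_1,\ x_1x_2y_0}_{\UU_1},\quad
\underbrace{x_1y_0y_2,\ x_1y_1y_2,\ x_2y_0y_2}_{\UU_2},\quad
\underbrace{x_0x_2y_1,\ x_0x_2y_2,\ x_0y_1y_2}_{\UU_3}.$$
\end{example}

\section{Edge decomposability}

Let $\Delta$ be a simplicial complex on $X$. The \emph{link} of a face $F$ is $\lk_\Delta(F)=\{G\subset X\setminus F:G\cup F\in\Delta\}$. For distinct $u,v\in X$, let $X'$ be the set obtained from $X$ by identifying $u$ and $v$ to one element $w$. The \emph{contraction} $\Con_\Delta(u,v)$ is the image of $\Delta$ under the quotient map $X\to X'$. We use this notation even when $\{u,v\}$ is not an edge. If $u$ or $v$ is not a vertex of $\Delta$, then $\Con_\Delta(u,v)$ is just $\Delta$ with at most one vertex renamed.

An edge $\{u,v\}\in\Delta$ satisfies the \emph{Link condition} if $\lk_\Delta(\{u\})\cap\lk_\Delta(\{v\})=\lk_\Delta(\{u,v\})$. This means that, for all $G\subset X\setminus\{u,v\}$,
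\begin{equation}\label{LC}
G+u\in\Delta\ \text{ and }\ G+v\in\Delta\quad\Longrightarrow\quad G+u+v\in\Delta.
\end{equation}

The following notion is due to Nevo \cite{Ne}. We take it in the form of \cite[Definition 4.1]{Mu}.

\begin{definition}
A pure complex is \emph{edge decomposable} if it is the boundary of a simplex (possibly $\{\emptyset\}$) or, recursively, if it has an edge which satisfies the Link condition and whose link and contraction are edge decomposable.
\end{definition}

For the rest of the section, $M$ is a proper $\cc$-multicomplex and $\Sigma=\Sigma(X,M)$. Following \cite{Mu}, let $u$ be the top element of $X_1$ and $v$ the bottom element of $X_n$. We allow $n=1$. In that case $\{v\}\in M$ and $\{u\}\notin M$, so $u\neq v$ always.

\begin{lemma}\label{link}
The implication \eqref{LC} holds for $\Delta=\Sigma$.
\end{lemma}

\begin{proof}
Let $A=X\setminus(G+u+v)$, so that $A+u$ and $A+v$ are mixed. Then $A$ meets every chain: for $n\geq2$ because $u$ and $v$ lie in different chains, and for $n=1$ because a mixed set has at least two elements. Therefore
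$$\min A=\min(A+u)\in M\quad\text{and}\quad\max A=\max(A+v)\notin M,$$
so $A$ is mixed.
\end{proof}

When $n\geq2$, identifying $u$ with $v$ joins $X_1$ and $X_n$ into one chain, with $X_1$ below $X_n$. Thus $X'$ is a union of $n-1$ chains. Define a map $\iota$ from the points of $X'$ to the points of $X$ by
$$\iota(y,z)=\begin{cases}(y,z,v)&\text{if }y\leq w,\\ (u,z,y)&\text{if }y\geq w,\end{cases}$$
where $y$ lies in the joined chain and $z\in X_2\times\dots\times X_{n-1}$. For $y=w$, both lines mean $(u,z,v)$. The map $\iota$ preserves order, so $M'=\iota^{-1}(M)$ is an ideal. It is the multicomplex used in \cite[Lemma 4.5(ii)]{Mu}.

\begin{lemma}\label{contract}
If $n=1$, then $\Con_\Sigma(u,v)$ is the boundary of the simplex on $X'$. If $n\geq2$, then $\Con_\Sigma(u,v)=\Sigma(X',M')$.
\end{lemma}

\begin{proof}
Every subset of $X'$ has the form $A+w$ or $A$ with $A\subset X\setminus\{u,v\}$. By the definition of the contraction,
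\begin{align}
X'\setminus(A+w)\in\Con_\Sigma(u,v)&\iff A+u+v\text{ is mixed},\label{with}\\
X'\setminus A\in\Con_\Sigma(u,v)&\iff A+u\text{ or }A+v\text{ is mixed}.\label{without}
\end{align}
If $n=1$, the condition in \eqref{with} always holds, and the one in \eqref{without} holds exactly when $A\neq\emptyset$. This proves the first claim.

Let $n\geq2$. We must show that the conditions in \eqref{with} and \eqref{without} say, respectively, that $A+w$ and $A$ are mixed for $M'$. We may assume that $A$ meets $X_2,\dots,X_{n-1}$, since otherwise none of these sets is mixed.

The map $\iota$ sends the least and greatest points of $A+w$ to those of $A+u+v$. By \eqref{mixed}, this settles \eqref{with}.

Consider \eqref{without}. If $A$ misses $X_n$, then $A+u$ contains no point, and $\iota$ maps the points of $A\subset X'$ onto those of $A+v$, so we are done. The case where $A$ misses $X_1$ is symmetric. If $A$ meets both, then $w$ lies between two elements of $A$. So $A$ is mixed for $M'$ if and only if $A+w$ is, that is, if and only if $A+u+v$ is mixed. This certainly holds if $A+u$ or $A+v$ is mixed. Conversely, suppose that $A+u+v$ is mixed. Its greatest point lies in $A+u$, and its least point lies in $A+v$. Take any point $p$ of $X$ contained in $A$. If $p\in M$ then $A+u$ is mixed, and if $p\notin M$ then $A+v$ is mixed.
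\end{proof}

\begin{theorem}\label{edge}
The Bier sphere of every proper $\cc$-multicomplex is edge decomposable.
\end{theorem}

\begin{proof}
The complex $\Sigma=\bier_\cc(M)$ is pure by definition. We use induction on $\#X$. By Lemma \ref{contract}, $\Con_\Sigma(u,v)$ is the boundary of a simplex or a Bier sphere on the smaller set $X'$, so it is edge decomposable. If $u$ or $v$ is not a vertex of $\Sigma$, then $\Sigma$ is a copy of $\Con_\Sigma(u,v)$, and we are done.

Otherwise, Lemma \ref{link} with $G=\emptyset$ shows that $\{u,v\}$ is an edge, and the same lemma gives the Link condition. The set $Y=X\setminus\{u,v\}$ is then mixed, and
$$\lk_\Sigma(\{u,v\})=\{G\subset Y:Y\setminus G\text{ is mixed}\}=\Sigma(Y,M|_Y)$$
is edge decomposable by induction.
\end{proof}

\begin{thebibliography}{BPSZ}

\bibitem[Bj]{Bj}
A. Bj\"orner, Topological methods, in: \emph{Handbook of Combinatorics}, Elsevier, Amsterdam, 1995, 1819--1872.

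\bibitem[BPSZ]{BPSZ}
A. Bj\"orner, A. Paffenholz, J. Sj\"ostrand and G. M. Ziegler, Bier spheres and posets, \emph{Discrete Comput. Geom.} \textbf{34} (2005), 71--86.

\bibitem[DK]{DK}
G. Danaraj and V. Klee, Shellings of spheres and polytopes, \emph{Duke Math. J.} \textbf{41} (1974), 443--451.

\bibitem[LV1]{LV1}
I. Limonchenko and A. Vavpeti\v{c}, On the combinatorics of Murai spheres and its applications, arXiv:2602.11352.

\bibitem[LV2]{LV2}
I. Limonchenko and A. Vavpeti\v{c}, Neighborly Murai spheres and the Simplicial Steinitz Problem, arXiv:2606.02513.

\bibitem[Ma]{Ma}
J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem[Mu]{Mu}
S. Murai, Spheres arising from multicomplexes, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 2167--2184; arXiv:1002.1211.

\bibitem[Ne]{Ne}
E. Nevo, Higher minors and Van Kampen's obstruction, \emph{Math. Scand.} \textbf{101} (2007), 161--176.

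\bibitem[PB]{PB}
J. S. Provan and L. J. Billera, Decompositions of simplicial complexes related to diameters of convex polyhedra, \emph{Math. Oper. Res.} \textbf{5} (1980), 576--594.

\bibitem[So]{So}
A. Soleyman Jahan, Prime filtrations of monomial ideals and polarizations, \emph{J. Algebra} \textbf{312} (2007), 1011--1032.

\end{thebibliography}

\end{document}
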